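# A Titchmarsh–Lions theorem for twisted convolution and for Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin recently proved that tempered distributions supported in translates of a strict cone have no zero divisors under twisted convolution. We prove the full theorem of supports for twisted convolution, with no growth assumption and with any nonvanishing real-analytic weight in place of the symplectic phase. The absence of zero divisors follows without temperedness and under a support condition weaker than the cone condition. For measures, sufficiently fast Gaussian decay away from a cone suffices. We also prove that the compactly supported distributions on a connected Lie group have no zero divisors if and only if the group has no nontrivial compact subgroup. This solves Garncarek's topological zero divisor problem for connected Lie groups.

## 1. Introduction

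Let $U,V$ be distributions and $K$ a smooth function. If a smooth map $m$ is proper on $\operatorname{supp}U\times\operatorname{supp}V$, define
$$\langle m_*(K\,U\otimes V),\varphi\rangle=\langle U\otimes V,\;K\cdot(\varphi\circ m)\rangle .$$
When $m$ is addition on $\mathbb R^n$, or multiplication on a Lie group, we denote this distribution by $U*_KV$. *Twisted convolution* $U\star V$ is the case where $n$ is even and $K=e^{i\sigma}$, with $\sigma((s,t),(s',t'))=s\cdot t'-t\cdot s'$.

### Previous results

The theorem of Titchmarsh [T] and Lions [L] (see [H, Theorem 4.3.3]) states that
$$\operatorname{conv}\operatorname{supp}(u*v)=\operatorname{conv}\operatorname{supp}u+\operatorname{conv}\operatorname{supp}v\qquad(u,v\in\mathcal E'(\mathbb R^n)).\tag{1}$$

For twisted convolution, the best result I know is due to Qin [Q, Theorem 1.4]. Fix $e\in\mathbb R^n$ and $\eta>0$. Let $\mathcal C_{e,\eta}$ consist of the *tempered* distributions on whose support $\eta|x|-e\cdot x$ is bounded above. Then $(\mathcal C_{e,\eta},\star)$ has no zero divisors. Qin deduces Levene's conjecture that the parabolic algebra has none. The twisted analogue of (1) is obtained there only for squares $c\star c$ with $c\in C_c^\infty$ [Q, Lemma 2.2].

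A group is *compact-free* if it has no nontrivial compact subgroup. Weiss [W] showed that the compactly supported measures on a compact-free locally compact abelian group have no zero divisors. Garncarek [G] proved this for connected, simply connected supersolvable Lie groups and posed the problem for all compact-free groups. His Questions 1 and 2 are the cases of simply connected solvable groups and of $\widetilde{SL}_2(\mathbb R)$.

### New results

**Theorem A.** *Let $U,V\in\mathcal D'(\mathbb R^n)$, with addition proper on $\operatorname{supp}U\times\operatorname{supp}V$, and let $K\in C^\infty(\mathbb R^{2n})$. Suppose that $p\in\operatorname{supp}U$, $q\in\operatorname{supp}V$, and $p+q$ is an extreme point of $\operatorname{conv}(\operatorname{supp}U+\operatorname{supp}V)$. If $K$ is real-analytic near $(p,q)$ and $K(p,q)\ne0$, then $p+q\in\operatorname{supp}(U*_KV)$.*

For a linear functional $\ell$, let $\mathcal D'_\ell$ be the space of all $U\in\mathcal D'(\mathbb R^n)$ such that $\operatorname{supp}U\cap\{\ell\ge s\}$ is compact for every $s$. This is the condition (Q) that Qin uses for smooth squares.

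**Corollary 1.** *Let $K$ be real-analytic and nowhere zero, for example $K=e^{i\sigma}$.*

*(a) For $u,v\in\mathcal E'(\mathbb R^n)$, we have $\operatorname{conv}\operatorname{supp}(u*_Kv)=\operatorname{conv}\operatorname{supp}u+\operatorname{conv}\operatorname{supp}v$.*

*(b) For nonzero $U,V\in\mathcal D'_\ell$, we have $U*_KV\neq0$ and*
$$\max_{\operatorname{supp}(U*_KV)}\ell=\max_{\operatorname{supp}U}\ell+\max_{\operatorname{supp}V}\ell .$$
*In particular, $(\mathcal D'_\ell,\star)$ is a unital associative algebra without zero divisors.*

Since $\mathcal C_{e,\eta}\subset\mathcal D'_\ell$ for $\ell(x)=-e\cdot x$, part (b) contains Qin's theorem. It allows arbitrary growth and infinite order. It also allows supports such as $\{(x',x_n):x_n\le-\log(1+|x'|)\}$, which lie in no translate of a pointed closed convex cone.

**Theorem B.** *Let $G$ be a connected Lie group.*

*(a) If $G$ is compact-free and $K$ is real-analytic and nowhere zero on $G\times G$, then $u*_Kv\ne0$ for all nonzero $u,v\in\mathcal E'(G)$.*

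*(b) The convolution algebra $\mathcal E'(G)$ has no zero divisors if and only if $G$ is compact-free. The same holds for the algebra of compactly supported measures.*

*(c) In all cases, the identity has a neighbourhood $O$ such that $u*v\neq0$ for all nonzero $u,v\in\mathcal E'(O)$.*

This answers Garncarek's Questions 1 and 2. For disconnected groups his problem contains Kaplansky's zero divisor conjecture over $\mathbb C$, which we do not address.

The next result has no support hypothesis.

**Theorem C.** *For even $n$ there is a constant $a_n$ with the following property. Let $e\in\mathbb R^n$, and let $U,V$ be nonzero complex Radon measures such that*
$$\int\exp\big(a_n(|x|-e\cdot x)_+^2-A|x|\big)\,d(|U|+|V|)(x)<\infty$$
*for some $A>0$. Then $U\star V$ converges absolutely on test functions and is nonzero.*

Theorems A and B follow from a stability theorem for (1). Write $h_u(\xi)=\max\{\xi\cdot x:x\in\operatorname{supp}u\}$.

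**Theorem D.** *There are constants $R>2$, $C$ and $\varepsilon_0\in(0,1)$, depending only on $n$, with the following property. Let $b$ and $K$ be holomorphic near the ball $\{|z|\le R\}\subset\mathbb C^{2n}$, with values in $\mathbb C^n$ and $\mathbb C\setminus\{0\}$ respectively. Suppose that $b$ is real at real points and that $|b|\le\varepsilon$ on the ball, where $0<\varepsilon\le\varepsilon_0$. Put $m(x,y)=x+y+b(x,y)$.*

*If $u,v\in\mathcal E'(\mathbb R^n)$ are nonzero and supported in the open unit ball, then $T=m_*(K\,u\otimes v)$ is nonzero and*
$$|h_T(\xi)-h_u(\xi)-h_v(\xi)|\le C\varepsilon\qquad(\xi\in\mathbb R^n,\ |\xi|=1).$$

Section 8 shows that analyticity in Theorem A and the Gaussian order of decay in Theorem C cannot be dropped.

### Method

As in [Q, Lemma 2.1], we multiply the factors by complex exponentials so that, after normalization, they behave like point masses. The difficulty is to do this for two different factors at compatible frequencies, and precisely enough to absorb a nonlinear phase.

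We show that most frequencies are good for each factor, using the sliding-paraboloid form of the Alexandrov–Bakelman–Pucci argument (cf. [S]). A volume count then gives compatible good frequencies. The rescaling in Section 5 is a contraction in the spirit of Inönü and Wigner. The choice of points in Section 6 adapts the classical proof that orderable groups have unique products. The classical theorem (1) is used once, in Section 4.

**Notation.** The product $z\cdot w=\sum z_jw_j$ is bilinear and $|\cdot|$ is the Euclidean norm. The closed ball in $\mathbb C^n$ with centre $c$ and radius $r$ is $B(c,r)$, and $B_r=B(0,r)$. The total variation of a measure is $\|\mu\|$.

## 2. Good points of an entire function

**Lemma 2.** *There is $L=L(n)\ge1$ with the following property. Let $t>0$, and let $F$ be entire on $\mathbb C^n$ with*
$$|F(w)|\le e^{t(1+|w|)}\quad(w\in\mathbb C^n),\qquad \max_{B_1}|F|\ge e^{-t}.$$
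*Then there are a compact set $E\subset B_1$ with $\operatorname{vol}E\ge\frac9{10}\operatorname{vol}B_1$ and an $L$-Lipschitz map $X:\mathbb C^n\to B_L$ such that, for all $w\in E$ and $h\in\mathbb C^n$,*
$$|F(w)|\ge e^{-Lt},\qquad \left|\frac{F(w+h)}{F(w)}\,e^{-tX(w)\cdot h}\right|\le e^{Lt|h|^2}.\tag{2}$$

*Proof.* The function $g=t^{-1}\log|F|$ is subharmonic on $\mathbb R^{2n}$ and harmonic where $F\ne0$. Fix $\eta\in(0,\frac14)$ with $(1-2\eta)^{2n}\ge\frac9{10}$.

*Contact points.* Choose $w_*\in B_1$ with $g(w_*)\ge-1$. On $B(w_*,2)$ the function $4-g$ is nonnegative and has mean at most $5$. For $c\in B_{1-2\eta}$ we have $B(c,\eta)\subset B(w_*,2)$. So $B(c,\eta)$ contains a point where $g\ge-A$, with $A=5(2/\eta)^{2n}$.

Fix $M=M(n)\geq 1$ such that $\frac34Md^2>A+2+d$ for all $d\ge2\eta$. The function $z\mapsto g(z)-M|z-c|^2$ attains its maximum over $\mathbb C^n$. If $w$ is a maximizer and $d=|w-c|$, then
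$$Md^2-M\eta^2-A\le g(w)\le 2+d .$$
Hence $d<2\eta$, $w\in B_1$, and $g(w)\ge-A-M$.

Let $E$ be the set of all these maximizers, for $c\in B_{1-2\eta}$. It is compact, because $e^{g(z)-M|z-c|^2}$ is continuous in $(z,c)$. The function $F$ has no zeros on $E$.

*Volume.* At a maximizer, $\nabla g(w)=2M(w-c)$ and $D^2g(w)\le2MI$. So the map $w\mapsto c(w)=w-\nabla g(w)/(2M)$, which is smooth near $E$, takes $E$ onto $B_{1-2\eta}$. On $E$ its derivative is symmetric and positive semidefinite. Its trace is $2n$, since $g$ is harmonic there. Its determinant therefore lies in $[0,1]$. The area formula gives $\operatorname{vol}E\ge\operatorname{vol}B_{1-2\eta}\ge\frac9{10}\operatorname{vol}B_1$.

*The map $X$.* For $w\in E$ put $X(w)=2M\,\overline{(w-c(w))}$, so that $|X(w)|\le M$. Maximality says that
$$g(z)\le P_w(z)+M|z-w|^2\quad(z\in\mathbb C^n),\qquad P_w(z):=g(w)+\operatorname{Re}\big(X(w)\cdot(z-w)\big).$$
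This gives (2) for any $L\ge A+M$.

Let $w,w'\in E$ be distinct, and put $d=|w-w'|$ and $\Lambda=P_w-P_{w'}$. The affine function $\Lambda$ satisfies $\Lambda(w')\ge-Md^2$. On $B(w,4d)$ we have
$$g\le\min(P_w,P_{w'})+25Md^2=P_w-\Lambda_++25Md^2 .$$
By the sub-mean value inequality at $w$, the mean of $\Lambda_+$ over $B(w,4d)$ is at most $25Md^2$.

If $\nabla\Lambda\ne0$, put $\nu=\nabla\Lambda/|\nabla\Lambda|$. Then $\Lambda\ge d|\nabla\Lambda|-Md^2$ on $B(w'+2d\nu,d)\subset B(w,4d)$. Thus
$$|X(w)-X(w')|=|\nabla\Lambda|\le(1+25\cdot4^{2n})M\,|w-w'|.$$
Extend $X$ to $\mathbb C^n$ by Kirszbraun's theorem, and compose with the nearest-point projection onto $B_M$. ∎

## 3. The basic inequality

**Proposition 3.** *There are constants $R>2$, $\delta\in(0,1)$ and $C_0>0$, depending only on $n$, with the following property. Let $t\ge1$, and let $\mu_1,\mu_2$ be complex measures on $B_1\subset\mathbb C^n$. Put $F_j(w)=\int e^{tw\cdot x}d\mu_j(x)$ and assume*
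$$\|\mu_j\|\le e^t,\qquad \max_{B_1}|F_j|\ge e^{-t}\qquad(j=1,2).$$
*Let $\psi(w,z)$, where $z=(x,y)\in\mathbb C^{2n}$, be holomorphic with $|\psi|\le\delta$ on $\{|w|<2,\ |z|<R\}$. Then*
$$I(w)=\iint e^{t(w\cdot(x+y)+\psi(w,x,y))}\,d\mu_1(x)\,d\mu_2(y)$$
*satisfies $\max_{B_1}|I|\ge e^{-C_0t}$.*

*Proof.* Lemma 2 applies to each $F_j$ and gives $E_j$ and $X_j$. Set
$$N=2n,\qquad C_1=\max\big(e\sqrt{NL},\,4Le^{6L}\big),\qquad R=2L+1+20N^{3/2}C_1 .$$
Below, $C$ denotes constants depending only on $n$, and $\delta$ is taken small in terms of these. By Cauchy's estimates, the first and second derivatives of $\psi$ are bounded by $C\delta$ on $\{|w|\le1,\ |z|\le R-1\}$.

*Step 1: compatible good frequencies.* For $\omega=(\omega_1,\omega_2)\in\mathbb C^{N}$ put $Z(\omega)=(X_1(\omega_1),X_2(\omega_2))$. This map is $L$-Lipschitz and $|Z|\le2L$. For $w\in B_1$ consider the equation
$$\omega=(w,w)+\partial_z\psi(w,Z(\omega)).\tag{3}$$
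For small $\delta$ the right side is a $\frac12$-contraction in $\omega$. So (3) has a unique solution $\omega(w)$, which is $C$-Lipschitz in $w$. By (3), the maps $w\mapsto\omega_j(w)-w$ are bounded by $C\delta$ and are $C\delta$-Lipschitz.

Fix $\gamma\in(0,1)$ with $(1-\gamma)^{2N}>\frac15$, and require $C\delta\le\gamma$. Then $\omega_j$ maps $B_{1-\gamma}$ injectively into $B_1$, and its inverse is $(1-\gamma)^{-1}$-Lipschitz. Hence
$$\operatorname{vol}\{w\in B_{1-\gamma}:\omega_j(w)\notin E_j\}\le\tfrac1{10}(1-\gamma)^{-N}\operatorname{vol}B_1<\tfrac12\operatorname{vol}B_{1-\gamma}.$$
So we can fix $w\in B_1$ such that $\omega=\omega(w)\in E_1\times E_2$. Put $z_0=Z(\omega)$.

*Step 2: moments.* Let $\alpha$ be the image, under $z\mapsto\zeta=z-z_0$, of the measure
$$\frac{e^{t\omega\cdot z}\,d(\mu_1\otimes\mu_2)(z)}{F_1(\omega_1)F_2(\omega_2)} .$$
It is supported in $\{|\zeta|\le4L\}$. By (2),
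$$\int d\alpha=1,\qquad\|\alpha\|\le e^{6Lt},\qquad\Big|\int e^{th\cdot\zeta}d\alpha\Big|\le e^{Lt|h|^2}\quad(h\in\mathbb C^N).$$
We claim that, for each multi-index $\beta$ of length $k\ge1$,
$$\Big|\int\zeta^\beta d\alpha\Big|\le(C_1s_k)^k,\qquad s_k:=\min\big(1,\sqrt{k/t}\big).\tag{4}$$
If $k>t$, the left side is at most $e^{6Lt}(4L)^k\le C_1^k$. If $k\le t$, apply Cauchy's estimate in $h$ on the polydisc of radius $\sqrt{k/(NLt)}$. Since $\beta!\le k^k$, it bounds the left side by
$$\beta!\,t^{-k}e^k(NLt/k)^{k/2}\le\big(e\sqrt{NLk/t}\big)^k .$$
This proves (4).

*Step 3: the remainder.* Define
$$\rho(\zeta)=\psi(w,z_0+\zeta)-\psi(w,z_0)-\partial_z\psi(w,z_0)\cdot\zeta,\qquad c_0=\psi(w,z_0)-\partial_z\psi(w,z_0)\cdot z_0 .$$
By (3), $w\cdot(x+y)+\psi(w,z)=\omega\cdot z+c_0+\rho(z-z_0)$. Therefore
$$I(w)=F_1(\omega_1)F_2(\omega_2)\,e^{tc_0}\int e^{t\rho}\,d\alpha .\tag{5}$$
We have $|c_0|\le C\delta\le1$. Also $|\rho(\zeta)|\le C\delta|\zeta|^2$ on the polydisc of radius $20NC_1$.

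Expand $e^{t\rho}=1+\sum_{|\beta|\ge1}a_\beta\zeta^\beta$. The series converges uniformly on $\operatorname{supp}\alpha$. For $|\beta|=k$, apply Cauchy's estimate on the polydisc of radius $20NC_1s_k$. Since $ts_k^2\le k$, for small $\delta$ we get
$$|a_\beta|\le e^{C\delta k}(20NC_1s_k)^{-k}\le(10NC_1s_k)^{-k}.$$
There are at most $N^k$ multi-indices of length $k$. So (4) gives
$$\Big|\int e^{t\rho}d\alpha-1\Big|\le\sum_{k\ge1}10^{-k}=\frac19 .$$
By (2) and (5), $|I(w)|\ge\frac89e^{-(2L+1)t}$. Take $C_0=2L+2$. ∎

## 4. Proof of Theorem D

We need a standard fact about Laplace transforms.

**Lemma 4.** *Let $0\ne W\in\mathcal E'(\mathbb R^n)$, let $\xi\in\mathbb R^n$ be a unit vector, and let $r>0$ and $h<h_W(\xi)$. Then there are arbitrarily large $\lambda>0$ with*
$$\max_{w\in B_r}|\langle W,e^{\lambda(\xi+w)\cdot x}\rangle|\ge e^{\lambda h}.$$

*Proof.* Suppose not. Let $P$ be a polynomial. By Cauchy's estimates in $w$, the entire function $f(\lambda)=e^{-\lambda h}\langle PW,e^{\lambda\xi\cdot x}\rangle$ is bounded on $[0,\infty)$. It has exponential type and grows at most polynomially on the imaginary axis. By the Phragmén–Lindelöf theorem in two quadrants, it grows at most polynomially on $\operatorname{Re}\lambda\ge0$.

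By the Paley–Wiener–Schwartz theorem, the pushforward of $PW$ under $x\mapsto\xi\cdot x$ is then supported in $(-\infty,h]$. Thus, for $\varphi\in C_c^\infty((h,\infty))$, the compactly supported distribution $\varphi(\xi\cdot x)W$ annihilates all polynomials, and so it vanishes. This gives $h_W(\xi)\le h$, a contradiction. ∎

*Proof of Theorem D.* Take $R,\delta,C_0$ from Proposition 3. Put $\varepsilon_0=\delta/8$ and $r=4\varepsilon/\delta$. Fix $\xi$, and write $u_1=u$, $u_2=v$ and $h_j=h_{u_j}(\xi)$.

Choose a compact neighbourhood $Q_j$ of $\operatorname{supp}u_j$ in $\mathbb C^n$, contained in $B_1\cap\{\operatorname{Re}(\xi\cdot x)\le h_j+r/4\}$. By Cauchy's estimates, $|\langle u_j,P\rangle|\le C'\sup_{Q_j}|P|$ for polynomials $P$. By the Hahn–Banach and Riesz theorems, some complex measure $\nu_j$ on $Q_j$ agrees with $u_j$ on polynomials. By polynomial approximation, $\nu_1\otimes\nu_2$ and $u\otimes v$ agree on all functions holomorphic in $\{|z|<R\}$.

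For large $\lambda$ put $t=\lambda r$ and $\mu_j=e^{\lambda(\xi\cdot x-h_j)}\nu_j$. Then $\|\mu_j\|\le\|\nu_j\|e^{t/4}\le e^{t/2}$. With $F_j$ as in Proposition 3,
$$F_1(w)F_2(w)=e^{-\lambda(h_1+h_2)}\langle u*v,e^{\lambda(\xi+rw)\cdot x}\rangle .$$
By (1), $h_{u*v}(\xi)=h_1+h_2$. So Lemma 4 gives a sequence $\lambda\to\infty$ along which $\max_{B_{1/4}}|F_1F_2|\ge e^{-t/4}$. Both factors are at most $e^{3t/4}$ in modulus on $B_{1/4}$. Hence $\max_{B_1}|F_j|\ge e^{-t}$ for $j=1,2$.

Choose a holomorphic logarithm of $K$ on the ball and set
$$\psi(w,z)=(r^{-1}\xi+w)\cdot b(z)+t^{-1}\log K(z).$$
For $|w|<2$, $|z|<R$ and large $\lambda$, we have $|\psi|\le\delta/2+O(t^{-1})\le\delta$. For this $\psi$,
$$I(w)=e^{-\lambda(h_1+h_2)}\langle T,e^{\lambda(\xi+rw)\cdot x}\rangle .$$
Proposition 3 gives $\max_{B_1}|I|\ge e^{-C_0r\lambda}$ along our sequence. In particular $T\ne0$.

The distribution $T$ has finite order $k$ and is supported in $\{|x|\le3\}$. So the Paley–Wiener–Schwartz estimate gives
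$$\max_{B_1}|I|\le C''\lambda^ke^{\lambda(h_T(\xi)+3r-h_1-h_2)}.$$
Letting $\lambda\to\infty$, we obtain $h_T(\xi)\ge h_1+h_2-4(C_0+3)\varepsilon/\delta$. Finally, $\operatorname{supp}T\subset m(\operatorname{supp}u\times\operatorname{supp}v)$ gives $h_T(\xi)\le h_1+h_2+\varepsilon$. ∎

## 5. A local theorem and the proof of Theorem A

Let $H_j=\{x\in\mathbb R^n:x_i=0\text{ for }i>j\}$, for $0\le j\le n$. Write $x\preceq0$ if $x=0$ or the last nonzero coordinate of $x$ is negative.

**Theorem 5.** *Let $m$, with values in $\mathbb R^n$, and $K$ be real-analytic near $(0,0)\in\mathbb R^{2n}$. Assume that $K(0,0)\ne0$ and that, near the origin,*
$$m(x,y)=x+y+O(|x|^2+|y|^2),\qquad m(H_j\times H_j)\subset H_j\quad(0\le j\le n).$$
*Then $0\in\mathbb R^n$ has a neighbourhood $O$ with the following property. If the supports of $u,v\in\mathcal E'(O)$ contain $0$ and lie in $\{x\preceq0\}$, then $0\in\operatorname{supp}m_*(K\,u\otimes v)$.*

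*Proof.* Extend $b=m-x-y$ holomorphically. Its component $b_j$ vanishes on the complexification of $H_{j-1}\times H_{j-1}$, and $db_j(z)=O(|z|)$. So, for small complex $z=(x,y)$,
$$|b_j(z)|\le C'|z|\sum_{i\ge j}(|x_i|+|y_i|).\tag{6}$$
Choose $O$ so that (6) holds with $C'|z|\le\frac12$ on $O\times O$. Let $S=\operatorname{supp}u\times\operatorname{supp}v$ and $T=m_*(K\,u\otimes v)$.

If $(x,y)\in S$ and $x,y\in H_j$, then $x_j,y_j\le0$, and (6) gives $|x_j|+|y_j|\le-2m_j(x,y)$. If also $m(x,y)\in H_{j-1}$, it follows that $x,y\in H_{j-1}$. Downward induction on $j$ now shows that
$$(x,y)\in S,\quad m(x,y)\in H_j\quad\Longrightarrow\quad|x_j|+|y_j|\le-2m_j(x,y).\tag{7}$$

*Choice of scales.* Let $d_1>0$ be small. Given $d_j$, consider the compact set
$$S_j=\{(x,y)\in S:|x_j|+|y_j|\ge-2m_j(x,y)+d_j/(4n)\}.$$
By (7), $m(S_j)$ is disjoint from $H_j$. In particular, $S_n$ is empty. For $j<n$, choose $d_{j+1}\in(0,d_j]$ so that $\max_{i>j}|m_i|>3d_{j+1}$ on $S_j$.

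Let $D=\operatorname{diag}(d_1,\dots,d_n)$, and let $u',v',T'$ be the pushforwards of $u,v,T$ under $D^{-1}$. Then $T'=m'_*(K'\,u'\otimes v')$, where
$$m'(x,y)=D^{-1}m(Dx,Dy),\qquad K'(x,y)=K(Dx,Dy).$$
Since $d_1\ge\dots\ge d_n$, (6) gives $|m'-x-y|\le\varepsilon:=C''d_1$ on the complex ball of radius $R$. The constant $C''>0$ does not depend on the $d_j$. For small $d_1$, the function $K'$ is holomorphic and zero-free near that ball, and $\varepsilon\le\varepsilon_0$.

*Truncation.* Put $\Omega=\{z\in\mathbb R^n:|z|<3,\ \sum z_j>-\frac18\}$. Suppose that $x\in\operatorname{supp}u'$, $y\in\operatorname{supp}v'$ and $m'(x,y)\in\Omega$. Then $|m_i(Dx,Dy)|<3d_i$ for all $i$, so $(Dx,Dy)$ belongs to no $S_j$. Dividing the resulting inequalities by $d_j$ and summing, we obtain
$$|x|+|y|<\tfrac14-2\sum_jm'_j(x,y)<\tfrac12 .$$
Take $\chi\in C_c^\infty(\{|x|<1\})$ equal to $1$ on $\{|x|\le\frac12\}$. It follows that $T''=m'_*(K'\,\chi u'\otimes\chi v')$ equals $T'$ on $\Omega$.

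The supports of $\chi u'$ and $\chi v'$ both contain $0$. Apply Theorem D with $\xi=n^{-1/2}(1,\dots,1)$. It gives a point $z\in\operatorname{supp}T''$ with $\sum z_j\ge-C\sqrt n\,\varepsilon$. Also $|z|\le2+\varepsilon<3$. For small $d_1$ this point lies in $\Omega$, and hence in $\operatorname{supp}T'$.

Thus $\operatorname{supp}T$ contains the point $Dz$, of norm less than $3d_1$. Letting $d_1\to0$ gives $0\in\operatorname{supp}T$. ∎

We shall use the following *locality* property. Suppose that $m$ is proper on $\operatorname{supp}U\times\operatorname{supp}V$, and that $(p,q)$ is the only point of this set mapped to $z$. Then multiplying $U$ and $V$ by cutoffs equal to $1$ near $p$ and $q$ does not change $m_*(K\,U\otimes V)$ near $z$. This holds because proper maps are closed.

*Proof of Theorem A.* After translations, assume $p=q=0$. Then $0$ is an extreme point of $\Gamma=\operatorname{conv}(\operatorname{supp}U+\operatorname{supp}V)$, and $\Gamma$ contains both supports.

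Since $0$ is not an interior point of $\Gamma$, some nonzero linear functional is nonpositive on $\Gamma$. Take it as the coordinate $x_n$. The origin is also an extreme point of $\Gamma\cap\{x_n=0\}$, so we may repeat the argument in that hyperplane. We obtain linear coordinates in which $\Gamma\subset\{x\preceq0\}$.

If $x,y\preceq0$ and $x+y=0$, then $x=y=0$. By locality, we may therefore cut $U$ and $V$ off to an arbitrarily small neighbourhood of $0$. Now apply Theorem 5 with $m(x,y)=x+y$. ∎

*Proof of Corollary 1.* Write $\Sigma=\operatorname{supp}U+\operatorname{supp}V$ for the sum of the supports of the two factors. When addition is proper, $\Sigma$ is closed and contains $\operatorname{supp}(U*_KV)$. Every extreme point of $\operatorname{conv}\Sigma$ lies in $\Sigma$, and hence in $\operatorname{supp}(U*_KV)$ by Theorem A.

(a) A compact convex set is the convex hull of its extreme points.

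(b) Let $\ell\le M$ on both supports. For $x,y$ in the supports, $\ell(x+y)\ge s$ implies $\ell(x),\ell(y)\ge s-M$. So addition is proper and $U*_KV\in\mathcal D'_\ell$. The set $\Sigma_0$ on which $\ell|_\Sigma$ is maximal is nonempty and compact. Any extreme point of $\operatorname{conv}\Sigma_0$ is extreme in $\operatorname{conv}\Sigma$. This proves nonvanishing and the formula for the maxima.

On each half-space $\{\ell>s\}$, a product of three factors agrees with the product of suitable compactly supported truncations. Associativity of $\star$ thus follows from $\sigma(x,y)+\sigma(x+y,z)=\sigma(y,z)+\sigma(x,y+z)$. The unit is $\delta_0$. ∎

**The parabolic algebra.** Let $\mathcal A_p$ be the weak-operator closed algebra on $L^2(\mathbb R)$ generated by the positive translations and modulations. By [Q, Proposition 4.3 and Lemma 4.5], each $A\in\mathcal A_p$ is determined by its spreading distribution $U_A$, which is supported in $\{s\ge0,\ t\le0\}$, and $U_{AB}=U_A\star U_B$. For $A\neq0$ and $\alpha,\beta\ge0$, put
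$$\nu_{\alpha,\beta}(A)=\inf\{\alpha s-\beta t:(s,t)\in\operatorname{supp}U_A\}.$$
The following refines the absence of zero divisors in $\mathcal A_p$.

**Corollary 6.** *For nonzero $A,B\in\mathcal A_p$, we have $\nu_{\alpha,\beta}(AB)=\nu_{\alpha,\beta}(A)+\nu_{\alpha,\beta}(B)$.*

*Proof.* For $\alpha,\beta>0$, apply Corollary 1(b) with $\ell=-\alpha s+\beta t$. The remaining cases follow because $\nu_{\alpha+\varepsilon,\beta+\varepsilon}\downarrow\nu_{\alpha,\beta}$ as $\varepsilon\downarrow0$. ∎

## 6. Proof of Theorem B

We use the following structure theorem ([OV]; see also [G, Section 1]). *A connected compact-free Lie group is a semidirect product $S\rtimes\widetilde{SL}_2(\mathbb R)^k$, where $S$ is simply connected and solvable and $k\geq 0$.*

**(a)** *A flag of subgroups.* By the structure theorem, a nontrivial connected compact-free Lie group maps homomorphically onto $\mathbb R$ or onto $\widetilde{SL}_2(\mathbb R)$. The latter acts transitively on the universal cover of $\mathbb{RP}^1$. In both cases the group acts smoothly and transitively on $\mathbb R$ by increasing diffeomorphisms. The stabilizer of $0$ is closed, compact-free and of codimension one. It is connected because $\mathbb R$ is simply connected.

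Iterating, we get closed subgroups
$$G=G_n\supset G_{n-1}\supset\dots\supset G_0=\{1\},$$
where $G_j$ has such an action $\cdot_j$ on $\mathbb R$, and $G_{j-1}$ is the stabilizer of $0$. Put
$$P=\{1\}\cup\bigcup_{j=1}^n\{g\in G_j:g\cdot_j0<0\}.$$
The set $P^{-1}$ is described by the reversed inequalities, and $P\cap P^{-1}=\{1\}$.

*Coordinates.* Choose $Y_j$ in the Lie algebra of $G_j$ with $\frac d{ds}\big|_{s=0}\exp(sY_j)\cdot_j0>0$. Then
$$\Psi(x)=\exp(x_nY_n)\cdots\exp(x_1Y_1)$$
defines analytic coordinates near $1$. If $x_j$ is the last nonzero coordinate of $x$, then $\Psi(x)\in G_j$, and $\Psi(x)\cdot_j0=\exp(x_jY_j)\cdot_j0$ has the sign of $x_j$. Hence, in these coordinates, $G_j$ corresponds to $H_j$ and $P$ corresponds to $\{x\preceq0\}$. In particular, multiplication satisfies the hypotheses on $m$ in Theorem 5.

*Extreme points.* We claim that every nonempty compact $A\subset G_j$ contains a point $p$ with $p^{-1}A\subset P$. This is trivial for $j=0$.

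For $j\ge1$, choose $p_1\in A$ maximizing $a\cdot_j0$, and put $A'=p_1^{-1}A$. By induction there is $p_2\in A'\cap G_{j-1}$ with $p_2^{-1}(A'\cap G_{j-1})\subset P$. Every other $a\in A'$ satisfies $a\cdot_j0<0$, and so $(p_2^{-1}a)\cdot_j0<0$. Thus $p=p_1p_2$ works. Taking minima instead proves the same claim with $P^{-1}$ in place of $P$.

Apply these two claims to $\operatorname{supp}u$ and to $(\operatorname{supp}v)^{-1}$ respectively. We obtain $p\in\operatorname{supp}u$ and $q\in\operatorname{supp}v$ with
$$p^{-1}\operatorname{supp}u\subset P,\qquad(\operatorname{supp}v)\,q^{-1}\subset P .$$
Translate $u$ on the left by $p^{-1}$ and $v$ on the right by $q^{-1}$, and replace $K$ by $K(px,yq)$. This only translates $u*_Kv$, so we may assume $p=q=1$.

Since $P\cap P^{-1}=\{1\}$, the only point of $\operatorname{supp}u\times\operatorname{supp}v$ with product $1$ is $(1,1)$. Locality and Theorem 5 give $1\in\operatorname{supp}(u*_Kv)$.

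**(b)** Sufficiency follows from (a). Necessity is observed in [G]: if $\mu$ is the Haar measure of a compact subgroup containing $a\ne1$, then $(\delta_1-\delta_a)*\mu=0$.

**(c)** In exponential coordinates, multiplication is analytic and equals $x+y+O(|x|^2+|y|^2)$. After a sufficiently large dilation of the coordinates, it satisfies the hypotheses of Theorem D. Let $O$ be the open unit ball in the dilated coordinates. ∎

## 7. Proof of Theorem C

With the constants of Proposition 3, put
$$\kappa=R^2/\delta,\qquad\theta=\frac1{2\kappa(C_0+5)},\qquad a_n=\frac1{\kappa\theta^2}.$$
For $s\ge s_0:=2A$ we have
$$s\big(\tfrac12|x|-e\cdot x\big)\le \frac{s^2}{4a_n}+a_n(|x|-e\cdot x)_+^2-A|x|.$$
Hence
$$\int\exp\big(\tfrac s2|x|-s\,e\cdot x\big)\,d(|U|+|V|)\le C'\exp\big(s^2/(4a_n)\big).\tag{8}$$
Every test function $\varphi(z)$ is bounded by a multiple of $\exp(-s_0\,e\cdot z)$. So (8) shows that $U\star V$ converges absolutely. Suppose that $U\star V=0$.

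*Choice of frequency.* By (8), the Fourier transforms of $\exp(-s_0e\cdot x)U$ and $\exp(-s_0e\cdot x)V$ are real-analytic. Neither is identically zero. So there is $\tau_0\in\mathbb R^n$ such that
$$f(\zeta)=\iint\exp\big((i\tau_0-\zeta e)\cdot(x+y)\big)\,dU(x)\,dV(y)$$
satisfies $f(s_0)\ne0$.

This function is continuous on $\operatorname{Re}\zeta\ge s_0$, holomorphic in the interior, and bounded on vertical strips. By the three lines theorem, $\log\sup_{\operatorname{Re}\zeta=s}|f|$ is a finite convex function of $s$. It is therefore bounded below by an affine function.

Thus, for each large $s$, there is $\tau\in\mathbb R^n$ such that the measures
$$\widetilde U=\exp((i\tau-se)\cdot x)\,U,\qquad\widetilde V=\exp((i\tau-se)\cdot x)\,V$$
satisfy $|\widetilde U(\mathbb R^n)\widetilde V(\mathbb R^n)|\ge \exp(-C''s)$, with $C''$ independent of $s$. We still have $\widetilde U\star\widetilde V=0$.

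*Truncation.* Put $\rho=\theta s$ and $t=\kappa\rho^2$. Then $s^2/(4a_n)=t/4$ and $s\rho/2=(C_0+5)t$. Let $U',V'$ be the restrictions of $\widetilde U,\widetilde V$ to $\{|x|\le\rho\}$. For large $s$, (8) gives
$$\|\widetilde U\|,\|\widetilde V\|\le e^{t/3},\qquad\|\widetilde U-U'\|,\|\widetilde V-V'\|\le e^{t/3-(C_0+5)t}.$$
Since $s=o(t)$, it follows that
$$|U'(\mathbb R^n)|,\,|V'(\mathbb R^n)|\ge e^{-t},\qquad\|U'\star V'\|\le2e^{-(C_0+4)t}.$$

Apply Proposition 3 to the images of $U',V'$ under $x\mapsto x/\rho$, with $\psi=i\sigma(x,y)/\kappa$. It gives
$$e^{-C_0t}\le\max_{w\in B_1}\Big|\int e^{tw\cdot z/\rho}\,d(U'\star V')(z)\Big|\le e^{2t}\|U'\star V'\|\le2e^{-(C_0+2)t}.$$
This is impossible for large $t$. ∎

## 8. Sharpness

**Half-spaces do not suffice.** For $a\ne0$,
$$(\delta_0-\delta_a)\star\sum_{k\in\mathbb Z}\delta_{ka}=0 .$$
Choosing $a$ with $\ell(a)=0$ shows that compactness of the upper level sets in Corollary 1(b) cannot be replaced by an upper bound on $\ell$.

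**The Gaussian order is optimal.** On $\mathbb R^2=\mathbb C$, let $f(z)=ze^{-|z|^2/2}$. Then
$$(f\star f)(z)=e^{-|z|^2/4}\int\big(z^2/4-y^2\big)e^{-|y|^2+i\sigma(y,z)}\,dy=0 .$$
Indeed, completing the square shows that the mean of $y^2=(y_1+iy_2)^2$ against this complex Gaussian is $z^2/4$. Tensoring with a Gaussian gives examples in every even dimension. So the exponent $2$ in Theorem C cannot be lowered, and necessarily $a_n>\frac12$. We do not determine the best $a_n$.

**Smooth weights do not suffice.** On $\mathbb R$, let $f(x)=e^{i/x}\mathbf 1_{x>0}$ and $g=\bar f$. For $z>0$ we have $(f*g)(z)=zH(z)$, where
$$H(z)=\int_0^1e^{i\tau(s)/z}\,ds,\qquad\tau(s)=\frac1s-\frac1{1-s}.$$
The inverse function is $s(\tau)=\frac12-\tau/(4+2\sqrt{\tau^2+4})$. Its derivative is integrable, and $|s^{(k)}(\tau)|\le C_k(1+|\tau|)^{-k}$. So the Fourier transform of $s'$ is smooth away from $0$ and decays rapidly at infinity, with all derivatives. Hence $H$ is smooth for $z>0$ and vanishes to infinite order at $0$, with all derivatives.

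Take $\varphi\in C_c^\infty((0,1))$ with $\int\varphi=1$. Put
$$K(x,y)=1-H(x+y)\,\varphi\Big(\frac x{x+y}\Big)e^{-i/x+i/y}\qquad(x,y>0),$$
and $K=1$ elsewhere. Then $K\in C^\infty(\mathbb R^2)$ and $K(0,0)=1$, but $f*_Kg=0$. So Theorem A fails for $C^\infty$ weights, even in dimension one.
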